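\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Uniform Bounds for H\"older-Brascamp-Lieb Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Neill characterized the nondecreasing functions $B$, vanishing on the coordinate hyperplanes, which may replace the product of powers in a H\"older-Brascamp-Lieb inequality. For every nonnegative Borel function $B$ and every family of $n$ linear surjections, we determine the best constant in this inequality up to a factor controlled by the dimensions alone. The factor is exponential in $n$ and polynomial in the dimension. Examples, including Young's inequality, show that the exponential is needed and that the degree of the polynomial is optimal, in both the upper and the lower bound. The main step is a Brascamp-Lieb inequality with the supremum over all exponents inside the integral, which we prove using the complex Monge-Amp\`ere operator.
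\end{abstract}

\maketitle

\section{Introduction}

For nonnegative integrable functions on $\R^N$, Young's convolution inequality may be written as
\begin{equation}\label{eq:young}
\iint f_1(x)^{s_1}f_2(y)^{s_2}f_3(x-y)^{s_3}\,dx\,dy\leq\prod_{j=1}^3\left(\frac{(1-s_j)^{1-s_j}}{s_j^{s_j}}\right)^{N/2}\left(\int f_j\right)^{s_j},
\end{equation}
where $0\le s_j\le1$ and $s_1+s_2+s_3=2$. The constant, found in \cite{Beckner} and \cite{BL}, is sharp.

More generally, let $d,d_1,\dots,d_n$ be positive integers and let $L_j:\R^d\to\R^{d_j}$ be linear surjections. Put $\R_+=[0,\infty)$. For $\lambda,y,s\in\R_+^n$ we write $\lambda y=(\lambda_1y_1,\dots,\lambda_ny_n)$ and $\lambda^s=\prod_j\lambda_j^{s_j}$, with $0^0=1$. We abbreviate $(f_1(L_1x),\dots,f_n(L_nx))$ to $f(Lx)$. Let $C(s)\in(0,\infty]$ be the best constant in
\begin{equation}\label{eq:BL}
\int_{\R^d}f(Lx)^s\,dx\le C(s)\prod_{j=1}^n\left(\int f_j\right)^{s_j},\qquad f_j\geq0.
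\end{equation}
Lieb \cite{Lieb} proved that it is enough to test Gaussians, so that
\begin{equation}\label{eq:lieb}
C(s)^2=\sup_{A_j>0}\frac{\prod_j(\det A_j)^{s_j}}{\det\big(\sum_js_jL_j^TA_jL_j\big)}.
\end{equation}
By \cite{BCCT1,BCCT2}, $C(s)$ is finite exactly when $\sum_js_jd_j=d$ and $\dim V\le\sum_js_j\dim L_jV$ for every subspace $V\subset\R^d$. These conditions define a polytope $\PP\subset[0,1]^n$, the \emph{H\"older-Brascamp-Lieb (HBL) polytope}.

Ivanisvili and Volberg \cite{IV} studied the effect of replacing the monomial $y^s$ by another function, for maps of rank one and under a concavity condition. O'Neill \cite{ONeill} calls $B:\R_+^n\to\R_+$ an \emph{HBL function} if there is a finite $A$ such that
\begin{equation}\label{eq:HBL}
\int_{\R^d}B(f(Lx))\,dx\le A\,B\left(\int f_1,\dots,\int f_n\right)
\end{equation}
for all nonnegative integrable $f_j$. His main theorem assumes that $\PP$ is nonempty, that $B$ is nondecreasing in each variable, and that $B$ vanishes on the coordinate hyperplanes. It states that \eqref{eq:HBL} is then equivalent to the existence of a finite $A'$ with
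\begin{equation}\label{eq:oneill}
B(\lambda y)\le A'\Big(\sup_{s\in\PP}\lambda^s\Big)B(y)
\end{equation}
for all positive $\lambda$ and $y$.

This criterion says little about the size of $A$. One implication costs the sum of $C(s)$ over the vertices of $\PP$. The other uses the parallelepipeds of \cite{DR}, whose volumes depend on the relative position of a list of subspaces. In fact $A'$ cannot determine $A$: all the monomials in \eqref{eq:young} have $A'=1$, while $A$ ranges from $(\sqrt3/2)^N$ to $1$. Later quantitative work, such as \cite{BH}, estimates $C(s)$ for one $s$ at a time.

In this paper, we will remove the three hypotheses and find the best constant, up to a factor controlled by the dimensions. The supremum in \eqref{eq:oneill} has to be replaced by
\[
\Psi(\lambda)=\sup_{s\in\PP}\frac{\lambda^s}{C(s)},\qquad\lambda\in\R_+^n.
\]
Here and below, an empty supremum is $0$ and an empty infimum is $\infty$. For $\alpha\in\R_+^n$, define
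\begin{align*}
\Lambda_B(\alpha)&=\sup\left\{\int_{\R^d}B(f(Lx))\,dx:\ f_j\ge0,\ \int f_j=\alpha_j\right\},\\
G_B(\alpha)&=\inf\big\{G\in\R_+:\ B(\lambda\alpha)\le G\,\Psi(\lambda)\text{ for all }\lambda\in\R_+^n\big\}.
\end{align*}
Finally, let
\[
\kappa(s)=\prod_{j=1}^nd_j^{(1-s_j)/2},\qquad\kappa=\max_{s\in\PP}\kappa(s),
\]
with $\kappa=1$ if $\PP$ is empty. Since $\sum_js_j\ge1$ on $\PP$, we always have $1\le\kappa\le d^{(n-1)/2}$. For Young's inequality, $\kappa=\sqrt N$.

\begin{theorem}\label{main}
Let $L_j:\R^d\to\R^{d_j}$, $1\le j\le n$, be linear surjections and let $B:\R_+^n\to\R_+$ be a Borel function. Then, for every $\alpha\in\R_+^n$,
\begin{equation}\label{eq:main}
4^{-n}\kappa^{-1}G_B(\alpha)\le\Lambda_B(\alpha)\le40^n\kappa\,G_B(\alpha).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:equiv}
In the setting of Theorem \ref{main}, the following are equivalent.
\begin{enumerate}
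\item $B$ is an HBL function.
\item For some finite $A'$, \eqref{eq:oneill} holds for all $\lambda,y\in\R_+^n$.
\item For some finite $G$, $B(\lambda y)\le G\,\Psi(\lambda)B(y)$ for all $\lambda,y\in\R_+^n$.
\end{enumerate}
The best constants in (1) and (3) satisfy $4^{-n}\kappa^{-1}G\le A\le40^n\kappa\,G$.
\end{corollary}

The equivalence of (1) and (2) is only a modest extension of O'Neill's theorem; the substance of Theorem \ref{main} is in the constants. They are small enough to give an exact formula in high dimensions. Let $L^{(N)}$ denote the family of $N$-fold direct sums $L_j\oplus\dots\oplus L_j:\R^{Nd}\to\R^{Nd_j}$.

\begin{corollary}\label{cor:limit}
Let $B_N(y)=B(y_1^{1/N},\dots,y_n^{1/N})^N$, and form $\Lambda_{B_N}$ using the maps $L^{(N)}$. Then
\[
\lim_{N\to\infty}\Lambda_{B_N}(\alpha_1^N,\dots,\alpha_n^N)^{1/N}=G_B(\alpha).
\]
\end{corollary}

For product probability measures, sharp exponential rates of a related kind were obtained by Yu \cite{Yu}.

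In Section 2, we will deduce these results from the next two theorems. The first strengthens \eqref{eq:BL}, apart from the factor $40^n\kappa(s)$, by allowing the exponents to depend on the point.

\begin{theorem}\label{maximal}
If $f_j\ge0$ and $\int f_j\le1$ for each $j$, then
\[
\int_{\R^d}\sup_{s\in\PP}\frac{f(Lx)^s}{\kappa(s)C(s)}\,dx\le40^n.
\]
\end{theorem}

\begin{theorem}\label{sets}
For every $v\in(0,\infty)^n$,
\[
\sup\big\{|S|:S\subset\R^d\text{ compact and convex, }|L_jS|\le v_j\text{ for all }j\big\}\ge4^{-n}\inf_{s\in\PP}\frac{C(s)v^s}{\kappa(s)}.
\]
\end{theorem}

Theorem \ref{sets} will be proven in Section 3, with intersections of ellipsoidal cylinders in place of parallelepipeds. Sections 4 and 5 contain the proof of Theorem \ref{maximal}. There we attach to each point of $\R^{d_j}$ convex bodies whose volumes encode the value of $f_j$, and we control their Minkowski sums by counting degrees. This plan goes back to the visibility method of Guth \cite{Guth}, extended to Brascamp-Lieb data by Zhang \cite{Zhang}. We use plurisubharmonic functions instead of polynomials, which avoids all losses exponential in $d$. For other recent uses of Monge-Amp\`ere equations in this area, see \cite{KBL} and its references.

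Lastly, Section 6 will address optimality. Let $\one=(1,\dots,1)$. If every $L_j$ maps $\R^{\sigma k}$ onto $\R^k$, then $\sum_js_j=\sigma$ on $\PP$, and the family $L^{(N)}$ has $\kappa=(kN)^{(n-\sigma)/2}$.

\begin{theorem}\label{optimal}
Let $2\le\sigma<n$ be integers. There exist $k\geq1$, $c>0$, and $n$ linear surjections $L_j:\R^{\sigma k}\to\R^k$ such that the following hold for $L^{(N)}$ and all large $N$.
\begin{enumerate}
\item The function $B=\Psi$ has $G_B(\one)=1$ and $\Lambda_B(\one)\ge c\kappa$.
\item If $n\le\sigma(\sigma+1)/2$, then some nondecreasing $B$ has $G_B(\one)=1$ and $\Lambda_B(\one)\le(c\kappa)^{-1}$.
\end{enumerate}
For $\sigma=2$ and $n=3$, one may take the maps of Young's inequality. Moreover, neither $4^{n}$ nor $40^n$ in \eqref{eq:main} can be replaced by a subexponential function of $n$.
\end{theorem}

For example, among families of $n\ge3$ maps with all $d_j\le d/2$, the best upper constant in \eqref{eq:main} has order exactly $d^{(n-2)/2}$ as $d\to\infty$ through multiples of $2^{n-2}$. Without the restriction on $d_j$, we know only that the worst exponent lies between $(n-2)/2$ and $(n-1)/2$. We do not know whether (2) holds for larger $n$.

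\section{Two-Sided Bounds for HBL Functions}

We first explain how Theorems \ref{maximal} and \ref{sets} give the main results.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\int f_j=\alpha_j$. Up to null sets, we may write $f_j=\alpha_jg_j$ with $g_j\ge0$ and $\int g_j=1$. If $G_B(\alpha)$ is finite, then $B(f(Lx))\le G_B(\alpha)\Psi(g(Lx))$ almost everywhere. Theorem \ref{maximal} gives the upper bound.

For the lower bound, assume $\Lambda_B(\alpha)<\infty$. Fix $\lambda\in\R_+^n$ and let $J=\{j:\lambda_j>0\}$. Let $S$ be a compact set with $|L_jS|\le1/\lambda_j$ for $j\in J$. For every $j$, including $j\notin J$, there is a $g_j\ge0$ of integral $1$ which equals $\lambda_j$ on $L_jS$. Testing with $f_j=\alpha_jg_j$ gives
\[
B(\lambda\alpha)|S|\le\Lambda_B(\alpha).
\]
The polytope of the subfamily $(L_j)_{j\in J}$ consists of the $s\in\PP$ which vanish off $J$, with the same constants $C(s)$. All other $s\in\PP$ have $\lambda^s=0$. Theorem \ref{sets}, applied to this subfamily, therefore shows that
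\[
\sup_S|S|\ge\frac{1}{4^n\kappa\Psi(\lambda)}\in(0,\infty].
\]
This is trivially true when $J$ is empty. Hence $B(\lambda\alpha)\le4^n\kappa\Lambda_B(\alpha)\Psi(\lambda)$ for every $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:equiv} and \ref{cor:limit}]
Statement (1) says that $\Lambda_B\le AB$, and (3) says that $G_B\le GB$. Theorem \ref{main} gives their equivalence, with the stated constants. By H\"older's inequality, $C(s)$ is at most its largest value at a vertex of $\PP$. Testing \eqref{eq:BL} on unit balls shows that $\inf_\PP C(s)>0$. Thus (2) and (3) are equivalent.

By Fubini's theorem, the constant in \eqref{eq:BL} for $L^{(N)}$ is $C(s)^N$. It follows that $G_{B_N}(\alpha_1^N,\dots,\alpha_n^N)=G_B(\alpha)^N$. Now take $N$th roots in \eqref{eq:main} and use $\kappa\le(Nd)^{n/2}$.
\end{proof}

\section{Sets with Prescribed Projections}

For a positive definite matrix $\Sigma$ of any size, let $\Delta(\Sigma)=\det(2\pi e\Sigma)^{1/2}$. If $X$ is a centered Gaussian vector with covariance $\Sigma$ and density $\Gamma$, then $\E\log\Gamma(X)=-\log\Delta(\Sigma)$. Jensen's inequality therefore gives
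\begin{equation}\label{eq:jensen}
\int F=\E\frac{F(X)}{\Gamma(X)}\ge\Delta(\Sigma)\exp\big(\E\log F(X)\big),\qquad F>0.
\end{equation}
When $\Sigma$ is $d\times d$, we write $\Sigma_j=L_j\Sigma L_j^T$. Theorem \ref{sets} follows from two statements. The first solves the analogous problem for Gaussians, and the second passes from Gaussians to sets.

\begin{lemma}\label{duality}
For $v\in(0,\infty)^n$,
\[
\sup\{\Delta(\Sigma):\Delta(\Sigma_j)\le v_j\text{ for all }j\}=\inf_{s\in\PP}C(s)v^s.
\]
\end{lemma}

\begin{proposition}\label{cylinders}
The set $S_\Sigma=\{x:\langle\Sigma_j^{-1}L_jx,L_jx\rangle\le d_j\text{ for all }j\}$ satisfies
\[
|S_\Sigma|\ge\Delta(\Sigma)\prod_{j=1}^n\big(1+\sqrt{2\pi d_j}\big)^{-1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sets}]
By Stirling's inequality, the ball of radius $\sqrt k$ in $\R^k$ has volume at most $(2\pi e)^{k/2}/\sqrt{\pi k}$. So if $\Delta(\Sigma_j)\le\sqrt{d_j}\,v_j$, then $|L_jS_\Sigma|\le v_j$. Since $1+\sqrt{2\pi d_j}\le4\sqrt{d_j}$, Lemma \ref{duality} and Proposition \ref{cylinders} show that the supremum of $|S_\Sigma|$ over such $\Sigma$ is at least
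\[
4^{-n}\prod_jd_j^{-1/2}\inf_{s\in\PP}C(s)\prod_j\big(\sqrt{d_j}\,v_j\big)^{s_j}=4^{-n}\inf_{s\in\PP}\frac{C(s)v^s}{\kappa(s)}.
\]
If $S_\Sigma$ is unbounded, we intersect it with large closed balls.
\end{proof}

The proof of Lemma \ref{duality} uses the geodesic convexity of the Gaussian problem, for which see \cite{VY}.

\begin{proof}[Proof of Lemma \ref{duality}]
Let $f_j$ be the centered Gaussian density with covariance $\Sigma_j$. Applying \eqref{eq:jensen} to $F(x)=f(Lx)^s$ gives
\begin{equation}\label{eq:easy}
\Delta(\Sigma)\le C(s)\prod_j\Delta(\Sigma_j)^{s_j},
\end{equation}
which proves one inequality.

For the other, define $\chi(u)=\sup\{\log\Delta(\Sigma):\log\Delta(\Sigma_j)\le u_j\text{ for all }j\}$ for $u\in\R^n$. This function is nondecreasing and never equals $-\infty$. Any two positive definite matrices are the endpoints of a path $\Sigma(t)=AD^tA^T$, $0\le t\le1$, with $D$ positive and diagonal. Along this path $\log\det\Sigma(t)$ is affine. By the Cauchy-Binet formula, $\det\Sigma_j(t)$ is a nonnegative combination of exponentials in $t$, so its logarithm is convex. Hence $\chi$ is concave, and it is either identically $+\infty$ or finite everywhere. In the first case we are done.

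In the second case, let $s\in\R_+^n$ be a supergradient of $\chi$ at $u=(\log v_j)_j$, and put $\beta=e^{\chi(u)}/v^s$. Then $\Delta(\Sigma)\le\beta\prod_j\Delta(\Sigma_j)^{s_j}$ for all $\Sigma$. Scaling $\Sigma$ shows that $\sum_js_jd_j=d$, so
\[
\det\Sigma\le\beta^2\prod_j(\det\Sigma_j)^{s_j}.
\]
Given $A_j>0$, let $M=\sum_js_jL_j^TA_jL_j$ and $\Sigma=(M+\epsilon I)^{-1}$. The inequality $\log a\le a-1$, applied to eigenvalues, gives
\[
\sum_js_j\log\det(A_j\Sigma_j)\le\sum_js_j\big(\tr(A_j\Sigma_j)-d_j\big)=\tr(M\Sigma)-d\le0.
\]
Therefore $\prod_j(\det A_j)^{s_j}\le\beta^2\det(M+\epsilon I)$. Letting $\epsilon\to0$ and using \eqref{eq:lieb}, we find $C(s)\le\beta$. Thus $s\in\PP$ and $C(s)v^s\le e^{\chi(u)}$.
\end{proof}

To prove Proposition \ref{cylinders}, we will trade Gaussian factors for sharp cutoffs one at a time, in the manner of Gurvits's capacity argument \cite{Gurvits}. A maximum entropy estimate of a similar kind for polyhedra appears in \cite{BR}.

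\begin{lemma}\label{onestep}
Let $w$ be an even, integrable, log-concave function on $\R^d$ which is positive near $0$. Let $\Pi$ be an orthogonal projection of rank $k\geq 1$. Then
\[
\inf_{\theta\ge0}\int w(x)e^{-\theta(|\Pi x|^2-k)/2}\,dx\le\big(1+\sqrt{2\pi k}\big)\int_{|\Pi x|^2\le k}w(x)\,dx.
\]
\end{lemma}

\begin{proof}
For $u>0$, let $m(u)$ be the integral of $w$ over $\{|\Pi x|\le u\sqrt k\}$. It is positive and nondecreasing, and it is log-concave by Pr\'ekopa's theorem. The marginal of $w$ on the range of $\Pi$ is even and log-concave, hence nonincreasing on rays. So $m(u)/u^k$ is nonincreasing. The right derivative $a$ of $\log m$ at $1$ therefore lies in $[0,k]$, and $m(u)\le m(1)e^{a(u-1)}$ for all $u$.

If $a=0$, then $\int w=m(1)$ and we take $\theta=0$. Otherwise we take $\theta=a/k$. The integral on the left is then
\[
\int_0^\infty au\,e^{-a(u^2-1)/2}m(u)\,du\le m(1)\int_0^\infty au\,e^{-a(u-1)^2/2}\,du\le m(1)\big(e^{-a/2}+\sqrt{2\pi a}\big).\qedhere
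\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cylinders}]
After a linear change of variables, $\Sigma=I$ and $S_\Sigma=\bigcap_j\{|\Pi_jx|^2\le d_j\}$, where $\Pi_j$ is an orthogonal projection of rank $d_j$. For $\delta>0$ and $0\le i\le n$, let
\[
Z_i=\inf_{\theta_{i+1},\dots,\theta_n\ge0}\int e^{-\delta(|x|^2-d)}\prod_{j\le i}1_{\{|\Pi_jx|^2\le d_j\}}\prod_{j>i}e^{-\theta_j(|\Pi_jx|^2-d_j)/2}\,dx.
\]
By \eqref{eq:jensen}, $Z_0\ge\Delta(I)$. By Lemma \ref{onestep}, $Z_{i-1}\le(1+\sqrt{2\pi d_i})Z_i$. Since $Z_n\le e^{\delta d}|S_\Sigma|$, the result follows as $\delta\to0$.
\end{proof}

\section{Tangent Bodies}

Write $z=x+iy\in\C^k$, and let $\ell$ be Lebesgue measure on $\R^k$, viewed as a measure on $\C^k$. The \emph{density} of a Radon measure on $\C^k$ will mean the density of its absolutely continuous part with respect to $\ell$. By Besicovitch's theorem, it equals $\ell$-almost everywhere the limiting ratio of the two measures on small balls. The support function of a compact convex set $K\subset\R^k$ is denoted by $h_K$. We put $b_k=k!/(2\pi)^k$.

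For a continuous plurisubharmonic (psh) function $V$ on $\C^k$, let $\MA(V)=(dd^cV)^k$ be its Bedford-Taylor measure, where $dd^c=\frac i\pi\partial\bar\partial$. We will use the following facts.

\begin{itemize}
\item[(F1)] $\MA$ is weakly continuous under locally uniform convergence, and $\MA(V)$ vanishes on pluripolar sets \cite[Chapters 3 and 4]{Klimek}.
\item[(F2)] If $V\le M\log^+|z|+O(1)$, then $\MA(V)$ has total mass at most $M^k$ \cite[Section 5.6]{Klimek}.
\item[(F3)] If $V(z)=a\cdot x+h_K(y)$, then $\MA(V)=b_k|K|\ell$. Indeed, a smooth convex $\psi(y)$ has $\MA(\psi)=b_k\det\nabla^2\psi\,dx\,dy$, and the real Monge-Amp\`ere measure of $h_K$ is $|K|\delta_0$. In particular, $\ell$ vanishes on pluripolar sets.
\item[(F4)] If $\MA(V_i)\ge g_i\ell$ with $g_i\ge0$ for $1\le i\le k$, then $dd^cV_1\wedge\dots\wedge dd^cV_k\ge(g_1\cdots g_k)^{1/k}\ell$. This is Dinew's inequality \cite[Theorem 1.3]{Dinew}, which holds with $\ell$ replaced by any measure vanishing on pluripolar sets.
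\end{itemize}

\begin{defn}
A function $V$ on $\C^k$ is \emph{admissible} if it is continuous and psh, and $V(\bar z)=V(z)$. For $x,y\in\R^k$ and $\tau>0$, we set
\[
D_\tau V(x,y)=\frac1{4\tau}\int_0^{2\pi}\big(V(x+\tau e^{i\theta}y)-V(x)\big)\,d\theta.
\]
\end{defn}

For the extremal function of a convex body, the density formula below is due to Bedford and Taylor \cite{BT} and to Burns, Levenberg, Ma'u, and R\'ev\'esz \cite{BLMR}. We need it for all admissible functions.

\begin{proposition}\label{tangent}
For each admissible $V$, there is a measurable family of nonempty, origin-symmetric, compact convex sets $K_V(x)\subset\R^k$, $x\in\R^k$, with the following properties.
\begin{itemize}
\item[(a)] For each $y\in\R^k$, $\lim_{\tau\to0}D_\tau V(x,y)=h_{K_V(x)}(y)$ for almost every $x$.
\item[(b)] The density of $\MA(V)$ is $b_k|K_V(x)|$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\eta_\epsilon$ be a standard nonnegative mollifier on $\R^k$, with $\epsilon$ tending to $0$ along a sequence. Define $V^\epsilon(z)=\int V(z-x')\eta_\epsilon(x')\,dx'$.

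\emph{Step 1: the result for $U=V^\epsilon$.} The function $U$ is admissible, and its $x$-derivatives of all orders are continuous on $\C^k$. For every real vector $e$, plurisubharmonicity gives $(e\cdot\nabla_x)^2U+(e\cdot\nabla_y)^2U\ge0$ as a distribution. So for each $x_0$ there is an $A$ such that $y\mapsto U(x_0+iy)+A|y|^2$ is convex near $0$. This function is also even. Let $K_U(x_0)$ be its subdifferential at $0$. Since $\nabla_xU$ is continuous,
\[
U_\tau(z):=\frac{U(x_0+\tau z)-U(x_0)}{\tau}\longrightarrow\nabla_xU(x_0)\cdot x+h_{K_U(x_0)}(y)
\]
locally uniformly as $\tau\to0$. As $\int_0^{2\pi}|\sin\theta|\,d\theta=4$, this proves (a) at every $x_0$. The mass of $\MA(U_\tau)$ on the unit ball is $\tau^{-k}\MA(U)(\{|z-x_0|<\tau\})$. Thus (F1) and (F3) give (b).

\emph{Step 2: property (a) for $V$.} Fix $y\ne0$. We claim that $D_\tau V(\cdot,y)$ converges weakly to a Radon measure $\nu_y$ on $\R^k$, and almost everywhere to the density of $\nu_y$.

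To see this, choose linear coordinates $x=(x_1,x')$ in which $y=(1,0)$. Let $\mu_{x'}=dd^cV(\cdot,x')$ be the Riesz measure of the subharmonic function $V(\cdot,x')$ on $\C$. It is weakly continuous in $x'$. Jensen's formula reads
\[
D_\tau V(x,y)=\frac1\tau\int_0^\tau q_r(x)\,dr,\qquad q_r(x)=\frac{\pi}{2r}\,\mu_{x'}(\{\zeta\in\C:|\zeta-x_1|<r\}).
\]
For $\phi\in C_c(\R^k)$, Fubini's theorem and dominated convergence give
\[
\lim_{r\to0}\int\phi\,q_r\,dx=\pi\int\!\!\int_\R\phi(x_1,x')\,d\mu_{x'}(x_1)\,dx'=:\int\phi\,d\nu_y.
\]
Let $Z$ be the Borel set where $q_r$ has no finite limit, and let $q$ be the limit elsewhere. Apply the differentiation theorem for each fixed $x'$. It shows that the section of $Z$ is Lebesgue null, and that on its complement in $\R$ the measure $\pi\mu_{x'}$ equals $q\,dx_1$. Hence $|Z|=0$ and $q$ is the density of $\nu_y$. This proves the claim.

Since $D_\tau$ commutes with real translations, Step 1 gives $h_{K_{V^\epsilon}(x)}(y)=\nu_y*\eta_\epsilon(x)$. As $\epsilon\to0$, this also converges almost everywhere to the density of $\nu_y$. So for each $y$,
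\[
\lim_{\epsilon\to0}h_{K_{V^\epsilon}(x)}(y)=\lim_{\tau\to0}D_\tau V(x,y)<\infty\qquad\text{for almost every }x.
\]
Seminorms which converge at all rational $y$ converge locally uniformly to a seminorm. Thus, for almost every $x$, the sets $K_{V^\epsilon}(x)$ converge in the Hausdorff metric. We call the limit $K_V(x)$, and put $K_V(x)=\{0\}$ on the exceptional set. Then (a) holds.

\emph{Step 3: property (b) for $V$.} Let $g$ be the density of $\MA(V)$. We have $\MA(V^\epsilon)\ge b_k|K_{V^\epsilon}|\ell$, and $|K_{V^\epsilon}|\to|K_V|$ almost everywhere. By (F1) and Fatou's lemma, $g\ge b_k|K_V|$.

Conversely, for finitely many $a_i\ge0$ and $x_i\in\R^k$, multilinearity and (F4) give
\[
\MA\Big(\sum_ia_iV(\cdot-x_i)\Big)\ge\Big(\sum_ia_ig^{1/k}(\cdot-x_i)\Big)^k\ell.
\]
Take Riemann sums for convolution with $\eta_\epsilon$. The sums on the left converge locally uniformly, and those on the right converge in $L^k_{\rm loc}$. Hence $\MA(V^\epsilon)\ge(g^{1/k}*\eta_\epsilon)^k\ell$. By Step 1, $b_k|K_{V^\epsilon}|\ge(g^{1/k}*\eta_\epsilon)^k$ almost everywhere. Letting $\epsilon\to0$ gives $b_k|K_V|\ge g$.
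\end{proof}

From now on, each $L_j$ is extended to a complex linear map.

\begin{corollary}\label{contact}
Let $V_j$ be admissible on $\C^{d_j}$, let $t_j>0$, and put $V=\sum_jt_jV_j\circ L_j$. If $W\ge V$ is admissible on $\C^d$, then for almost every $x\in\R^d$ with $W(x)=V(x)$,
\[
\sum_jt_jL_j^TK_{V_j}(L_jx)\subset K_W(x).
\]
\end{corollary}

\begin{proof}
At such points, $\sum_jt_jD_\tau V_j(L_jx,L_jy)=D_\tau V(x,y)\le D_\tau W(x,y)$. The preimage of a null set under $L_j$ is null. We may therefore apply Proposition \ref{tangent}(a) for all rational $y$, which compares the support functions of the two sets.
\end{proof}

\section{The Maximal Inequality}

Our first task is to approximate a given function by an average of Monge-Amp\`ere measures. The potentials will have different rates of growth, but they will all lie below one obstacle and touch it where their measures live. The proof follows the variational method of \cite{BBGZ}.

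\begin{lemma}\label{potentials}
Let $Q\subset\R^k$ be a closed cube, let $f$ be a bounded probability density supported in $Q$, and let $\epsilon>0$. There exist $\varphi\in C(Q)$ and admissible functions $V_m$, for integers $k\le m<2k$, such that:
\begin{itemize}
\item[(a)] $V_m\le m\log^+|z|+O(1)$ on $\C^k$, and $V_m\le\varphi$ on $Q$;
\item[(b)] $\MA(V_m)$ is carried by $\{x\in Q:V_m(x)=\varphi(x)\}$;
\item[(c)] the measure $\frac1k\sum_mm^{-k}\MA(V_m)-f\ell$ has total variation at most $\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the class of psh functions $u\le\log^+|z|+O(1)$. For $\psi\in C(Q)$, set
\[
P\psi=\sup\{u\in\mathcal L:u\le\psi\text{ on }Q\}.
\]
A real cube is locally regular, so $P\psi$ is a continuous member of $\mathcal L$ by Siciak's theorem \cite{Siciak}. It is invariant under conjugation, and hence admissible. The measure $\MA(P\psi)$ is a probability measure carried by $\{x\in Q:P\psi=\psi\}$; see \cite[Section 1]{BB}. By \cite[Theorem B]{BB}, the Monge-Amp\`ere energy $\mathcal E(\psi)$ of $P\psi$ is a continuous, G\^ateaux differentiable function on $C(Q)$, with derivative $\MA(P\psi)$. We normalize it by $\mathcal E(0)=0$.

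We claim that $\mathcal E(\psi)-\int\psi f$ is bounded above. Since the derivatives of $\mathcal E$ are probability measures, $\mathcal E(\psi)\le\max_Q\psi$. Replacing $\psi$ by the restriction of $P\psi$ to $Q$ does not change $P\psi$. Thus $\mathcal E(\psi)\le\max_QP\psi$, and
\[
\mathcal E(\psi)-\int\psi f\le\|f\|_\infty\int_Q|u|\,d\ell,\qquad u=P\psi-\max_QP\psi.
\]
These functions $u$ satisfy $u\le P0$ and $\max_Qu=0$. By the compactness theorem for subharmonic functions, they form a bounded set in $L^1(\Omega)$, where $\Omega\subset\C^k$ is an open ball containing $Q$. By (F3), $\ell$ is the Monge-Amp\`ere measure of a continuous psh function. The Chern-Levine-Nirenberg inequality \cite[Chapter III, Section 3]{Demailly} therefore bounds $\int_Q|u|\,d\ell$ by a constant times $\|u\|_{L^1(\Omega)}$. This proves the claim.

It follows that
\[
\mathcal F(\varphi)=\frac1k\sum_{m=k}^{2k-1}m\,\mathcal E(\varphi/m)-\int\varphi f
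\]
is continuous, G\^ateaux differentiable, and bounded above on $C(Q)$. Ekeland's variational principle \cite{Ekeland} gives a $\varphi$ at which
\[
\mathcal F'(\varphi)=\frac1k\sum_m\MA(P(\varphi/m))-f\ell
\]
has norm at most $\epsilon$ in $C(Q)^*$. We take $V_m=mP(\varphi/m)$.
\end{proof}

The next computation is the source of the factor $\kappa(s)$. For integers $1\le k\le m<2k$, for $0<s\le1$, and for $t>0$, define
\[
A_{k,m,s}(t)=\left((1-e^{-r})\,k\,\frac{(rm)^ke^{-rm}}{k!}\right)^s,\qquad r=t/s.
\]
Also set $A_{k,m,0}(t)=e^{-2kt}$.

\begin{lemma}\label{average}
For $0\le s\le1$, we have $\displaystyle\frac12\int_0^2A_{k,m,s}(\tau^2)\,d\tau\ge\frac1{40}k^{-(1-s)/2}$.
\end{lemma}

\begin{proof}
We use the bound $\int_0^1e^{-2u^2}du>1/2$. For $s=0$, it shows that the left side is at least $1/(4\sqrt k)$.

For $s>0$, restrict to $\tau=(\sqrt{sk}+u)/\sqrt m$ with $0\le u\le1$. These values lie in $[0,2]$. Then $rm=kq^2$, where $q=1+u/\sqrt{sk}$. In particular $r\ge1/2$, so $(1-e^{-r})/e>1/7$. We have $k!\le e\sqrt k(k/e)^k$, and $q^2-1-2\log q\le2(q-1)^2$ for $q\ge1$. Hence
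\[
A_{k,m,s}(\tau^2)\ge\Big(\frac{\sqrt k}7\Big)^se^{-sk(q^2-1-2\log q)}\ge\frac{k^{s/2}}7e^{-2u^2}.
\]
Since $d\tau=du/\sqrt m$ and $m<2k$, the left side is at least $k^{(s-1)/2}/(28\sqrt2)$. Finally, $28\sqrt2<40$.
\end{proof}

We will now construct an $n$-parameter family of functions on $\R^d$, each of integral at most $1$, whose average controls the integrand in Theorem \ref{maximal}. The tool for bounding them below is Barthe's reverse inequality \cite[Theorem 1]{Barthe}. It states that if $s\in\PP$, and nonnegative measurable functions satisfy $F(\sum s_jL_j^T\eta_j)\ge\prod F_j(\eta_j)^{s_j}$ for all $\eta_j\in\R^{d_j}$, then
\begin{equation}\label{eq:barthe}
\int_{\R^d}F\ge\frac1{C(s)}\prod\left(\int_{\R^{d_j}}F_j\right)^{s_j}.
\end{equation}
Here the sum and the products run over the $j$ with $s_j>0$.

\begin{proof}[Proof of Theorem \ref{maximal}]
Let $\Psi_0(y)=\sup_{s\in\PP}y^s/(\kappa(s)C(s))$. This function is nondecreasing and lower semicontinuous. Suppose at first that each $f_j$ is a bounded probability density which is positive on a closed cube $Q_j$ and zero outside it.

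\emph{Step 1: the construction.} Fix $\epsilon>0$. Apply Lemma \ref{potentials} to each $f_j$, obtaining $\varphi_j$ and $V_{j,m}$ for $d_j\le m<2d_j$. For $x_j\in\R^{d_j}$, let
\[
K_{j,m}(x_j)=\begin{cases}K_{V_{j,m}}(x_j)&\text{if }x_j\in Q_j\text{ and }V_{j,m}(x_j)=\varphi_j(x_j),\\ \emptyset&\text{otherwise.}\end{cases}
\]
Put
\[
g_{j,m}=\frac{d_j!}{(2\pi m)^{d_j}}|K_{j,m}|,\qquad\tilde f_j=\frac1{d_j}\sum_mg_{j,m}.
\]
By Proposition \ref{tangent}(b) and Lemma \ref{potentials}(b), $g_{j,m}$ is the density of $m^{-d_j}\MA(V_{j,m})$. Hence $\|\tilde f_j-f_j\|_1\le\epsilon$.

For $t\in(0,\infty)^n$ and $x,\xi\in\R^d$, define
\[
H_t(x,\xi)=\min\Big\{\sum_jt_jm_j:\ \xi\in\sum_jt_jL_j^TK_{j,m_j}(L_jx)\Big\},\qquad\rho_t(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{-H_t(x,\xi)}\,d\xi.
\]
The minimum is over the finitely many tuples $(m_1,\dots,m_n)$, and is $\infty$ if none qualifies. A Minkowski sum with an empty summand is empty. Both functions are jointly measurable in all variables, since membership in these sets can be tested by support functions in rational directions.

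\emph{Step 2: $\int\rho_t\le1$.} Fix $t$, and let $M$ be large enough that some tuple has $\sum_jt_jm_j\le M$. Set
\[
W=\max\Big\{\sum_jt_jV_{j,m_j}\circ L_j:\ \sum_jt_jm_j\le M\Big\}.
\]
This function is admissible, and $W\le M\log^+|z|+O(1)$. Suppose that one of these tuples has $K_{j,m_j}(L_jx)\ne\emptyset$ for every $j$. Then
\[
V_{j,m_j}(L_jx)=\varphi_j(L_jx)\ge V_{j,m}(L_jx)\qquad\text{for all }j\text{ and }m,
\]
so this tuple attains the maximum defining $W(x)$. By Corollary \ref{contact}, $\{\xi:H_t(x,\xi)\le M\}\subset K_W(x)$ for almost every $x$. Proposition \ref{tangent}(b) and (F2) now give
\[
|\{(x,\xi):H_t(x,\xi)\le M\}|\le\int|K_W(x)|\,dx\le\frac{(2\pi M)^d}{d!}.
\]
For smaller $M$ the set on the left is empty. Therefore
\[
\int\rho_t(x)\,dx\le\int_0^\infty e^{-M}\frac{M^d}{d!}\,dM=1.
\]

\emph{Step 3: a lower bound for $\rho_t$.} Fix $s\in\PP$ and a point $x$ with $\tilde f_j(L_jx)>0$ for all $j$. In this step we omit the arguments $L_jx$. For $\xi_j\in\R^{d_j}$, let $H_j(\xi_j)=\min\{m:\xi_j\in K_{j,m}\}$. Then
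\[
H_t\Big(x,\sum_jt_jL_j^T\xi_j\Big)\le\sum_jt_jH_j(\xi_j).
\]
Also $H_j(0)<2d_j$, because some $K_{j,m}$ is nonempty. When $s_j=0$, we take $\xi_j=0$. When $s_j>0$, we put $r_j=t_j/s_j$ and $\xi_j=\eta_j/r_j$, and we define $F_j(\eta_j)=e^{-r_jH_j(\eta_j/r_j)}$. By \eqref{eq:barthe} and the identity $d=\sum_js_jd_j$,
\begin{equation}\label{eq:rho}
\rho_t(x)\ge\frac1{C(s)}\prod_{s_j=0}e^{-2d_jt_j}\prod_{s_j>0}\left(\Big(\frac{r_j}{2\pi}\Big)^{d_j}\int_{\R^{d_j}}e^{-r_jH_j}\right)^{s_j}.
\end{equation}
For $m\le u<m+1$, the set $\{H_j\le u\}$ contains $K_{j,m}$. So for $r>0$,
\[
\Big(\frac r{2\pi}\Big)^{d_j}\int e^{-rH_j}=\Big(\frac r{2\pi}\Big)^{d_j}\int_0^\infty re^{-ru}|\{H_j\le u\}|\,du\ge(1-e^{-r})\sum_m\frac{(rm)^{d_j}e^{-rm}}{d_j!}\,g_{j,m}.
\]
The weights $w_{j,m}=g_{j,m}/(d_j\tilde f_j)$ satisfy $\sum_mw_{j,m}=1$ and do not depend on $t$. Since $a\mapsto a^{s_j}$ is concave, \eqref{eq:rho} gives
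\[
\rho_t(x)\ge\frac{\tilde f(Lx)^s}{C(s)}\prod_{j=1}^n\sum_mw_{j,m}A_{d_j,m,s_j}(t_j).
\]

\emph{Step 4: averaging.} Define
\[
\rho(x)=2^{-n}\int_{(0,2)^n}\rho_{(\tau_1^2,\dots,\tau_n^2)}(x)\,d\tau.
\]
This function does not depend on $s$, and $\int\rho\le1$ by Step 2. Wherever all $\tilde f_j(L_jx)$ are positive, Step 3 and Lemma \ref{average} show that
\[
\rho(x)\ge40^{-n}\frac{\tilde f(Lx)^s}{\kappa(s)C(s)}\qquad\text{for every }s\in\PP.
\]
That is, $\Psi_0(\tilde f(Lx))\le40^n\rho(x)$ at these points. Now let $\epsilon\to0$ along a sequence for which $\tilde f_j\to f_j$ almost everywhere. Since $f_j>0$ on $Q_j$, Fatou's lemma yields
\begin{equation}\label{eq:local}
\int_{\bigcap_jL_j^{-1}Q_j}\Psi_0(f(Lx))\,dx\le40^n.
\end{equation}

For general $f_j$ and an integer $R>1$, take $Q_j=[-R,R]^{d_j}$. Apply \eqref{eq:local} to the functions
\[
\big((1-R^{-1})\min(f_j,R)+c_{j,R}\big)1_{Q_j},
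\]
where $c_{j,R}>0$ is chosen to make the integral $1$. Their lower limit as $R\to\infty$ is at least $f_j$. A second application of Fatou's lemma completes the proof.
\end{proof}

\section{Optimality of the Constants}

Our examples are families $L_j:\R^{\sigma k}\to\R^k$ with trivial common kernel and the following two properties.
\begin{itemize}
\item[(i)] The matrices $L_j^TL_j$ are linearly independent.
\item[(ii)] For $\theta\in(0,\infty)^n$ and $\Sigma_\theta=(\sum_j\theta_jL_j^TL_j)^{-1}$, each $L_j\Sigma_\theta L_j^T$ is a scalar matrix $a_j(\theta)I$.
\end{itemize}

\begin{example}\label{graph}
Suppose $\sigma<n\le\sigma(\sigma+1)/2$. On $\R^\sigma$, take the $\sigma$ coordinates $x_i$ together with $n-\sigma$ of the differences $x_i-x_l$, $i<l$. Their squares are linearly independent, and (ii) is automatic since $k=1$. For $\sigma=2$ and $n=3$, these are the maps in \eqref{eq:young}.
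\end{example}

\begin{example}\label{clifford}
Let $n\ge3$ and $2k=2^{n-2}$. Choose anticommuting symmetric involutions $J_1,\dots,J_{n-1}$ of $\R^{2k}$, for instance the usual tensor products of real Pauli matrices. Put $J(v)=\sum_iv_iJ_i$, so that
\[
J(v)J(v')+J(v')J(v)=2\langle v,v'\rangle I.
\]
Let $u_1,\dots,u_n$ be affinely independent unit vectors in $\R^{n-1}$. Then $\Pi_j=(I+J(u_j))/2$ are linearly independent orthogonal projections of rank $k$. Choose $L_j$ with $L_j^TL_j=\Pi_j$ and $L_jL_j^T=I$. Property (ii) follows from the identities
\[
(aI+J(v))^{-1}=\frac{aI-J(v)}{a^2-|v|^2},\qquad\Pi_jJ(v)\Pi_j=\langle v,u_j\rangle\Pi_j.
\]
This family has $\sigma=2$. Adjoining a new variable in $\R^k$, together with the projection onto it, preserves (i) and (ii) and raises both $n$ and $\sigma$ by one. We thus obtain every pair $2\le\sigma<n$.
\end{example}

\begin{proof}[Proof of Theorem \ref{optimal}]
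We prove (1) for every family satisfying (i) and (ii), and (2) for those with $k=1$. Throughout, $L_j$ and $\Sigma_\theta$ also denote their $N$-fold direct sums, and the constants implied by $\lesssim$ and $\gtrsim$ are independent of $N$. Let $\Gamma_\theta$ be the centered Gaussian density on $\R^{\sigma kN}$ with covariance $\Sigma_\theta$. Let $\gamma_a$ be the one on $\R^{kN}$ with covariance $aI$.

\emph{Proof of (1).} Write $a_j=a_j(\theta)$ and $s_j=\theta_ja_j$. The maps $\tilde L_j=a_j^{-1/2}L_j\Sigma_\theta^{1/2}$ satisfy $\tilde L_j\tilde L_j^T=I$ and $\sum_js_j\tilde L_j^T\tilde L_j=I$. For such maps, the constant in \eqref{eq:BL} is $1$ and is attained by standard Gaussians; this is the geometric inequality of Ball and Barthe \cite{Barthe}. Changing variables back, we see that $s\in\PP$ and that the $\gamma_{a_j}$ are extremizers for the $L_j$. Consequently
\begin{equation}\label{eq:extremal}
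\frac1{C(s)}\prod_j\gamma_{a_j}(L_jx)^{s_j}=\Gamma_\theta(x),
\end{equation}
since both sides are probability densities proportional to $\exp(-\sum_j\theta_j|L_jx|^2/2)$.

The vector $k\,a(\theta)$ is the gradient of $\log\det\sum_j\theta_jL_j^TL_j$, computed for $N=1$. By (i), this function has negative definite Hessian. So the range of $\theta\mapsto a(\theta)$ contains a box. For a large constant $R$, choose a grid $\mathcal A_1\times\dots\times\mathcal A_n$ in this box, with spacing $R/\sqrt N$ and with $T\gtrsim\sqrt N$ points on each side. To a grid point $a=a(\theta)$ associate the set
\[
\Omega_a=\left\{x:\left|\frac{|L_jx|^2}{kN}-a_j\right|<\frac R{2\sqrt N}\text{ for all }j\right\}.
\]
These sets are disjoint. Under $\Gamma_\theta$, the variable $|L_jx|^2/(kN)$ has mean $a_j$ and variance $2a_j^2/(kN)$. By Chebyshev's inequality, we may fix $R$, independently of $N$, so that $\int_{\Omega_a}\Gamma_\theta\ge1/2$.

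Let $f_j=T^{-1}\sum_{a_j\in\mathcal A_j}\gamma_{a_j}$. By \eqref{eq:extremal}, $\Psi(f(Lx))\ge T^{-\sigma}\Gamma_\theta(x)$ for every grid point. Hence
\[
\Lambda_\Psi(\one)\ge\tfrac12T^{n-\sigma}\gtrsim N^{(n-\sigma)/2},
\]
while $G_\Psi(\one)=1$ by definition.

\emph{Proof of (2).} Take $k=1$, $\theta=\one$, $\Sigma=\Sigma_\one$, and $a_j=a_j(\one)$. Let $E_j\subset\R^N$ be the centered ball of radius $\sqrt{Na_j}$. Put $v_j=|E_j|$ and $S=\bigcap_jL_j^{-1}E_j$. Let $B$ be the indicator function of $\{y:y_j\ge1/v_j\text{ for all }j\}$. Stirling's formula gives $v_j\gtrsim\Delta(\Sigma_j)/\sqrt N$, so \eqref{eq:easy} implies
\begin{equation}\label{eq:Glower}
G_B(\one)=\inf_{s\in\PP}C(s)v^s\gtrsim N^{-\sigma/2}\Delta(\Sigma).
\end{equation}

If $\int f_j=1$, then $F_j=\{f_j\ge1/v_j\}$ has measure at most $v_j$. Each $L_j$ is a scalar linear combination of $\sigma$ variables in $\R^N$. For such maps, the Brascamp-Lieb-Luttinger inequality \cite{BLL} says that $|\bigcap_jL_j^{-1}F_j|$ does not decrease when the $F_j$ are replaced by centered balls of the same measures. Thus $\Lambda_B(\one)\le|S|$.

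Let $X$ have density $\Gamma_\one$, and set $Y_j=|L_jX|^2-Na_j$. Then $1/\Gamma_\one(X)=\Delta(\Sigma)e^{\sum_jY_j/2}$, so
\[
|S|=\Delta(\Sigma)\,\E\Big[\prod_je^{Y_j/2}1_{\{Y_j\le0\}}\Big].
\]
For $\xi\in\R^n$, let $\mu_1,\dots,\mu_\sigma$ be the eigenvalues of $\Sigma^{1/2}(\sum_j\xi_jL_j^TL_j)\Sigma^{1/2}$ for $N=1$. By (i), $4\sum_l\mu_l^2\ge c_0|\xi|^2$ for some $c_0>0$. Hence
\[
|\E e^{i\xi\cdot Y}|=\prod_l(1+4\mu_l^2)^{-N/4}\le(1+c_0|\xi|^2)^{-N/4}.
\]
For large $N$, Fourier inversion shows that $Y$ has a density bounded by a constant times $N^{-n/2}$. Therefore $|S|\lesssim N^{-n/2}\Delta(\Sigma)$. Together with \eqref{eq:Glower}, this gives $\Lambda_B(\one)\lesssim N^{-(n-\sigma)/2}G_B(\one)$. Dividing $B$ by $G_B(\one)$ proves (2).

\emph{The dependence on $n$.} We use maps of rank one, for which $\kappa=1$. Two copies of the identity on $\R$, with $B=\max(y_1,y_2)$, have $\Lambda_B(\one)=2$ and $G_B(\one)=1$. Next take the maps in \eqref{eq:young} with $N=1$, and let $B$ be the indicator of $[1,\infty)^3$. Rearrangement gives $\Lambda_B(\one)=3/4$, while $G_B(\one)=\min_\PP C(s)=\sqrt3/2$.

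Now take $p$ copies of either family, acting on separate variables, and let $B$ be the corresponding tensor product. Both $\Lambda_B(\one)$ and $G_B(\one)$ are raised to the power $p$. Their ratio is then $2^{n/2}$ in the first case and $(\sqrt3/2)^{n/3}$ in the second.
\end{proof}

\end{document}
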